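\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\I{\mathbb I}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cJ{\mathcal J}
\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cW{\mathcal W}\def\cX{\mathcal X}
\def\hb{\widehat b}\def\hW{\widehat W}\def\hR{\widehat{\cR}}\def\tR{\widetilde{\cR}}
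\def\ep{\varepsilon}\def\F{\mathrm F}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\prox}{prox}\DeclareMathOperator{\Var}{Var}

\title{Optimal Rates for Generalization Error Estimation\\ along Primal--Dual Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tan and Bellec proposed an estimator of the generalization error of primal--dual iterates that does not require the design covariance. They proved an error bound of order $n^{-1/4}$ for Gaussian designs and a fixed number of iterations. We show that the same estimator attains the optimal rate $n^{-1/2}$, and that it differs from its covariance-dependent counterpart by only $O(n^{-1})$. For a class of correlated non-Gaussian designs, including uniform ones, we obtain the rate $\sqrt{\log n/n}$ for general Lipschitz updates, and the rate $n^{-1/2}$ for the square-root Lasso and $\ell_1$-penalized least absolute deviations. For the Chambolle--Pock algorithm on convex problems, we prove a bound that is polynomial in the number $T$ of iterations and tends to zero whenever $T=o((n/\log n)^{1/16})$. Neither smoothness nor strong convexity is assumed.
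\end{abstract}

\section{Introduction}

Regression problems with a non-differentiable loss, such as least absolute deviations (LAD) or the square-root Lasso, are commonly solved by primal--dual methods \citep{CP11}. When the dimension $p$ is comparable to the sample size $n$, an early iterate may predict better than the limit, and the training error does not reveal which iterate to keep. One therefore needs an estimate of the prediction risk $\cR_t$ of every iterate $\hb^t$.

\citet{TB26} constructed two such estimates for a general recursion with primal iterates $\hb^t$ and dual iterates $u^t$. In the normalization used here, they are
\begin{equation}\label{eq:est}
\begin{aligned}
\tR_t&=\frac1n\sum_{i=1}^n\ell\Big(y_i,\ x_i^\top\hb^t-\sqrt n\sum_{s=1}^tW_{t+1,s}u_i^s\Big),\\
\hR_t&=\frac1n\sum_{i=1}^n\ell\Big(y_i,\ x_i^\top\hb^t-\sqrt n\sum_{s=1}^t\hW_{t+1,s}u_i^s\Big).
\end{aligned}
\end{equation}
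The matrix $W$ involves the design covariance $\Sigma$, while $\hW=K^{-1}A$ is computed from the data. For Gaussian designs and a fixed horizon $T$, they proved the rate $n^{-1/2}$ for $\tR_t$ and $n^{-1/4}$ for $\hR_t$, and remarked that the second rate is probably not optimal. Their non-Gaussian result is asymptotic and concerns square-root ridge only. They left open non-Gaussian designs with nonlinear proximal maps, as well as growing horizons.

Root-$n$ bounds without knowledge of $\Sigma$ were known for gradient-type algorithms with Gaussian designs and squared test error. \citet{BT24} treat least squares, and \citet{TB24} treat losses with a positive second derivative. The constants in the latter paper grow like $T^T$, which limits the horizon to order $\log n/\log\log n$. \citet{HX24} allow sub-Gaussian designs, for coordinatewise gradient-type updates and isotropic covariance. Longer horizons have been reached in other settings: by \citet{PWT24} for exact leave-one-out cross-validation of least-squares gradient descent, and by \citet{LW24} for approximate message passing with isotropic Gaussian designs.

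This paper makes three contributions, all for the unmodified estimators \eqref{eq:est}. First, for Gaussian designs, $\E|\hR_t-\tR_t|=O(n^{-1})$ and $\E|\hR_t-\cR_t|=O(n^{-1/2})$, and both orders are sharp. Second, the estimators remain valid for correlated non-Gaussian designs and general Lipschitz updates, at the cost of at most a factor $\sqrt{\log n}$. Third, for the Chambolle--Pock algorithm the error is at most of order $T^8\sqrt{\log n/n}$, uniformly along the path. We also remove the lower bound on the spectrum of $\Sigma$ and, for Lipschitz test losses, every moment condition on the noise.

The main step concerns the relation $KW\approx A$. \citet{TB26} control $KW-A$ after multiplication by the Gram matrix of the dual iterates. That matrix may be nearly singular, and removing it costs a square root. We bound $KW-A$ itself. If the Jacobians of the updates were independent of the design, this would be a Schwinger--Dyson identity from random matrix theory. They are in fact discontinuous functions of the design, but they depend on it only through $2T$ matrix--vector products. For Gaussian designs, a perturbation of rank $2T$ removes this dependence. For other designs, we bound the information that these products carry.

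Several ingredients come from earlier work. Conditioning on matrix--vector products is the technique of \citet{B14} and \citet{BM11}. The closest use in risk estimation is by \citet{B25}, who integrates by parts on affine fibers to analyze approximate leave-one-out weights of strongly convex minimizers. A scalar relative of $KW\approx A$ for minimizers appears in \citet{BS22}. Controlling an adaptively chosen statistic through relative entropy follows \citet{RZ16} and \citet{XR17}. Our analysis of $\tR_t$ adapts the decomposition of \citet{TB26}, using the second-order Stein formula of \citet{BZ21} and Stein kernels \citep{C09,FGRS22}.

Section~\ref{sec:iter} sets up the recursion, Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} discusses their limits. All proofs are in the Supplementary Material.

\section{Non-smooth Regression and General Iterations}\label{sec:iter}

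The data satisfy $y=Xb^*+\ep$, where $X\in\R^{n\times p}$ has rows $x_i^\top$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_\F$ for the Frobenius norm.

\subsection{General iteration}

Starting from $u^0=0$ and $\hb^0=0$, the recursion of \citet{TB26} is
\begin{equation}\label{eq:iter}
\begin{aligned}
u^t&=\phi^t(u^0,\dots,u^{t-1},v^0,\dots,v^{t-1}),&\qquad v^s&=(y-X\hb^s)/\sqrt n,\\
\hb^t&=\psi^t(\hb^0,\dots,\hb^{t-1},\eta^0,\dots,\eta^t),&\eta^s&=X^\top u^s/\sqrt n,
\end{aligned}
\end{equation}
for $t=1,\dots,T$. The main example is the Chambolle--Pock algorithm for $\min_b f(Xb-y)+g(b)$:
\begin{equation}\label{eq:CP}
u^t=\phi\big(u^{t-1}-\sigma\{(1+\theta)v^{t-1}-\theta v^{t-2}\}\big),\qquad
\hb^t=\psi(\hb^{t-1}-\tau\eta^t).
\end{equation}
Here $v^{-1}=v^0$, $\phi=\prox[\sigma f^*/\sqrt n]$ and $\psi=\prox[\tau g/\sqrt n]$. The map $\phi$ projects onto the cube $[-n^{-1/2},n^{-1/2}]^n$ for LAD, and onto the unit ball for the square-root loss.

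\subsection{Jacobians}

By the Jacobian of $\phi^t$ or $\psi^t$ we mean a Borel matrix-valued function \emph{of the argument of that map}, bounded in norm by the Lipschitz constant, for which the chain rule holds almost surely when the iterates are differentiated in the design at fixed $\ep$. This is how we make precise the convention of \citet{TB26} at points of non-differentiability.

\begin{remark}\label{rem:jac}
Such a choice always exists. Suppose first that the map agrees at each point with one of finitely many $C^1$ pieces, as in all the examples of \citet{TB26}. Then one may take the Jacobian of any active piece, because two locally Lipschitz functions have the same derivative almost everywhere on the set where they agree.

For a general Lipschitz map $\phi$, let $a$ be its random argument under a Gaussian design. By weak compactness in $L^2$ and Mazur's lemma, there are convex combinations $\phi_k$ of mollifications of $\phi$ with $\phi_k\to\phi$ uniformly and $D\phi_k(a)\to J(a)$ almost surely, for some Borel $J$. Passing to the limit in the weak derivative of $\phi_k(a)$ gives the chain rule for $J$.
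\end{remark}

Let $\Phi^u_{t,s},\Phi^v_{t,s},\Psi^b_{t,s},\Psi^\eta_{t,s}$ be the blocks of these Jacobians along the trajectory. With $\dot u^0=0$ and $\dot b^0=0$, the linearized updates are
\begin{equation}\label{eq:lin}
\dot u^t=\sum_{s=0}^{t-1}\big(\Phi^u_{t,s}\dot u^s+\Phi^v_{t,s}\dot v^s\big),\qquad
\dot b^t=\sum_{s=0}^{t-1}\Psi^b_{t,s}\dot b^s+\sum_{s=1}^t\Psi^\eta_{t,s}\dot\eta^s .
\end{equation}
They define two linear maps,
\[
\cD:(\dot v^0,\dots,\dot v^{T-1})\mapsto(\dot u^1,\dots,\dot u^T),\qquad
\cB:(\dot\eta^1,\dots,\dot\eta^T)\mapsto(\dot b^0,\dots,\dot b^{T-1}).
\]
The matrix $\cD$ is block lower triangular, and $\cB$ is strictly block lower triangular.

\section{Risk Estimation for General Iterations}\label{sec:main}

\begin{assumption}\label{as:X}
We have $n\ge2$, $p\le\gamma n$ and $X=Z\Sigma^{1/2}$, where $\Sigma$ is positive semidefinite and $\|\Sigma\|\le\kappa$. The entries of $Z$ are $z_{ij}=\varphi_j(G_{ij})$, with $G_{ij}$ i.i.d.\ $N(0,1)$ and each $\varphi_j$ $\zeta$-Lipschitz. Each $z_{ij}$ has mean zero, variance one, and a density whose total variation on $\R$ is at most $\zeta$. The $\ep_i$ are i.i.d.\ and independent of $Z$, and $\|b^*\|\le\zeta$.
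\end{assumption}

The design is called \emph{Gaussian} if $z_{ij}=G_{ij}$. The assumption also covers the uniform law on $[-\sqrt3,\sqrt3]$. More generally, it covers any standardized density of bounded variation that is supported on an interval and bounded below on it.

\begin{assumption}\label{as:alg}
The maps $\phi^t$ and $\psi^t$ are $\zeta$-Lipschitz, with $\sup_a\|\phi^t(a)\|\le\zeta$ and $\|\psi^t(0)\|\le\zeta$.
\end{assumption}

Constants $C$ depend only on $(\gamma,\zeta,\kappa)$, and constants $C_T$ may also depend on $T$.

\subsection{Generalization error}

For an independent observation $(x_{\rm new},y_{\rm new})$ from the training distribution and $0\le t<T$, the target is
\[
\cR_t=\E\big[\ell(y_{\rm new},x_{\rm new}^\top\hb^t)\mid X,y\big].
\]

\begin{assumption}\label{as:loss}
One of the following holds.
\begin{itemize}
\item[(i)] The loss $\ell$ is Borel, $\ell(y,0)=0$, and $\ell(y,\cdot)$ is $1$-Lipschitz for every $y$.
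\item[(ii)] $\ell(y,a)=(y-a)^2-y^2$ and $\E\ep_i^2\le\zeta$.
\end{itemize}
\end{assumption}

\subsection{The triangular matrices}

If $\cA$ consists of $T\times T$ square blocks $\cA_{t,s}$, let $\Tr\cA=(\tr\cA_{t,s})_{t,s}\in\R^{T\times T}$. Put $\cX=I_T\otimes X/\sqrt n$ and $\cQ_0=(I+\cB\cX^\top\cD\cX)^{-1}\cB$, and define
\begin{equation}\label{eq:WKA}
W=\frac1n\Tr[(I_T\otimes\Sigma)\cQ_0],\qquad
A=\frac1n\Tr[\cX\cQ_0\cX^\top],\qquad
K=I_T-\frac1n\Tr[\cX\cQ_0\cX^\top\cD].
\end{equation}
The matrices $W$, $A$ and $K-I_T$ are strictly lower triangular, so $\hW=K^{-1}A$ is always defined. In the notation of \citet{TB26}, $\mathcal M_F=\cX\cQ_0$ and $\mathcal M_H=\cX\cQ_0\cX^\top\cD-I$. Their matrices $\mathbf W,\check{\mathbf K},\check{\mathbf A}$ therefore equal $\sqrt nW,-\sqrt nK,-nA$, and \eqref{eq:est} gives exactly their estimators.

\subsection{Covariance-free risk estimator}

The first theorem improves Theorem~\textup{3.8} of \citet{TB26}, their bound for the covariance-free estimator. It needs no restriction to a high-probability event.

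\begin{theorem}\label{thm:gauss}
Let Assumptions~\ref{as:X}--\ref{as:loss} hold with a Gaussian design. Then $\E\|\hW-W\|^2\le C_T/n^2$, and for $0\le t<T$,
\[
\E|\hR_t-\tR_t|\le\frac{C_T}{n},\qquad \E|\hR_t-\cR_t|\le\frac{C_T}{\sqrt n}.
\]
\end{theorem}

Thus, to first order, nothing is lost by not knowing $\Sigma$. Neither rate can be improved over the class covered by the theorem.

\begin{proposition}\label{prop:sharp}
Let $p=n$, $T=2$, $\Sigma=I_p$, and let the design and the noise be standard Gaussian.
\begin{itemize}
\item[(a)] There are an admissible algorithm and loss such that every estimator $\check\cR$ based on $(X,y)$ satisfies $\sup_{\|b^*\|\le1}\E|\check\cR-\cR_1|\ge1/(2\sqrt n)$.
\item[(b)] There are an admissible algorithm and loss with $n\,\E|\hR_1-\tR_1|\to2/\sqrt\pi$.
\end{itemize}
\end{proposition}

\subsection{Beyond Gaussian designs}

For squared test loss, we need to prevent the dual iterates from concentrating on a few observations. We use the condition
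\begin{equation}\label{eq:dom}
\E\ep_i^4\le\zeta,\qquad
|u_i^t|\le\zeta\Big\{n^{-1/2}+\sum_{s<t}\big(|u_i^s|+|v_i^s|\big)\Big\}\quad\text{for all }i,t .
\end{equation}
We say that the Jacobians have \emph{linear entropy} if, for each $t$, the set of values of the Jacobian of $\phi^t$, and likewise that of $\psi^t$, can be covered by $e^{\zeta n}$ Frobenius balls of radius $\zeta$.

\begin{theorem}\label{thm:nongauss}
Let Assumptions~\ref{as:X}--\ref{as:loss} hold. In case (ii), assume also \eqref{eq:dom}. Then for $0\le t<T$,
\[
\E|\tR_t-\cR_t|\le\frac{C_T}{\sqrt n},\qquad
\E|\hR_t-\cR_t|\le C_T\sqrt{\frac{\log n}{n}} .
\]
If the Jacobians have linear entropy, then $\E|\hR_t-\cR_t|\le C_T/\sqrt n$.
\end{theorem}

For large enough $\zeta$, both conditions on the algorithm hold for \eqref{eq:CP} with the LAD or square-root loss, combined with the ridge, Lasso or elastic-net penalty, or with a Lipschitz MCP or SCAD proximal map. Indeed, both dual projections shrink every coordinate, which gives the second inequality in \eqref{eq:dom}. The coordinatewise maps have at most $2^n$ or $3^p$ distinct Jacobians. The Jacobian of the projection onto the ball is $I$ or $c(I-aa^\top)$ with $c\in[0,1]$ and $\|a\|=1$. It lies within Frobenius distance $2$ of $c'I$ for some $c'\in[0,1]\cap n^{-1/2}\mathbb Z$. The rate $n^{-1/2}$ therefore applies, under uniform designs, to all eight procedures simulated by \citet{TB26}.

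\begin{remark}\label{rem:rad}
Some regularity of the design is necessary for general Lipschitz updates. Take $p=n$, a Rademacher matrix $X$, $y=0$, $\phi^1\equiv n^{-1/2}\mathbf 1$ and $\hb^1_j=\sin(2\pi n\eta_j^1)/(2\pi n)$. Since $n\eta_j^1\in\mathbb Z$, we get $\hb^1=0$ and $W_{2,1}=\hW_{2,1}=1$. For the absolute loss, $\cR_1=0$ but $\tR_1=\hR_1=1$.
\end{remark}

\subsection{Growing iteration horizons}

Fix $M=M(\gamma,\zeta)\ge1+\sqrt\gamma$ such that
\begin{equation}\label{eq:M}
\P\big(\|Z\|>(M-1)\sqrt n\big)\le2e^{-n/2}.
\end{equation}
Such a constant exists by \eqref{eq:norm} below. For Gaussian designs one can take $M=3+\sqrt\gamma$, since $\P(\|Z\|>\sqrt n+\sqrt p+s)\le e^{-s^2/2}$ \citep[Theorem~II.13]{DS01}.

\begin{assumption}\label{as:CP}
The algorithm is \eqref{eq:CP} with $\theta=1$, with closed proper convex $f$ and $g$, and with $4\sigma\tau\kappa M^2\le1$. Every value $J$ of the Jacobians chosen for $\phi$ and $\psi$ satisfies $a^\top Ja\ge\|Ja\|^2$ for all $a$.
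\end{assumption}

The last condition is firm nonexpansiveness. It holds wherever a convex proximal map is differentiable, and it is preserved by the averages and limits in Remark~\ref{rem:jac}.

\begin{theorem}\label{thm:long}
Let Assumptions~\ref{as:X}--\ref{as:loss} and \ref{as:CP} hold. In case (ii), assume that the design is Gaussian. There is $C=C(\gamma,\zeta,\kappa,\sigma,\tau)$ such that, for all $T\ge1$,
\[
\E\Big[1\wedge\max_{0\le t<T}|\hR_t-\cR_t|\Big]\le C\,T^8\sqrt{\frac{\log n}{n}} .
\]
\end{theorem}

\begin{corollary}[Early stopping]\label{cor:stop}
Let $\hat t$ minimize $\hR_t$ over $0\le t<T$, and put $\mathrm{Reg}=\cR_{\hat t}-\min_{t<T}\cR_t$. In the setting of Theorem~\ref{thm:gauss}, $\E\,\mathrm{Reg}\le C_T/\sqrt n$. In the setting of Theorem~\ref{thm:nongauss}, $\E\,\mathrm{Reg}$ obeys the bounds stated there for $\hR_t$. In the setting of Theorem~\ref{thm:long}, $\mathrm{Reg}\to0$ in probability if $T=o((n/\log n)^{1/16})$.
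\end{corollary}

These results are proved in Appendix~\ref{app:main}.

\section{Discussion}\label{sec:disc}

For Gaussian designs and a fixed horizon, Theorem~\ref{thm:gauss} and Proposition~\ref{prop:sharp} determine the rate of the covariance-free estimator. The other two theorems leave room for improvement. We do not know whether the logarithm in Theorem~\ref{thm:nongauss} is needed. That theorem excludes discrete designs, so it does not contain the square-root ridge result of \citet{TB26}. By Remark~\ref{rem:rad}, an extension to such designs must use more than the Lipschitz property. The exponent $8$ in Theorem~\ref{thm:long} has not been optimized, and its proof needs $\theta=1$. Finally, all results concern the exact traces in \eqref{eq:WKA}, and do not include the error of a randomized trace approximation.

\begin{thebibliography}{99}\small
\bibitem[Bayati and Montanari(2011)]{BM11} M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.
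\bibitem[Bellec(2025)]{B25} P. C. Bellec. Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference I. arXiv:2501.02624.
\bibitem[Bellec and Shen(2022)]{BS22} P. C. Bellec and Y. Shen. Derivatives and residual distribution of regularized M-estimators with application to adaptive tuning. \emph{COLT}, 2022.
\bibitem[Bellec and Tan(2024)]{BT24} P. C. Bellec and K. Tan. Uncertainty quantification for iterative algorithms in linear models with application to early stopping. arXiv:2404.17856.
\bibitem[Bellec and Zhang(2021)]{BZ21} P. C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49, 2021.
\bibitem[Bolthausen(2014)]{B14} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.
\bibitem[Chambolle and Pock(2011)]{CP11} A. Chambolle and T. Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. \emph{J. Math. Imaging Vision} 40, 2011.
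\bibitem[Chatterjee(2009)]{C09} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 2009.
\bibitem[Davidson and Szarek(2001)]{DS01} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces I}, 2001.
\bibitem[Fathi et~al.(2022)]{FGRS22} M. Fathi, L. Goldstein, G. Reinert and A. Saumard. Relaxing the Gaussian assumption in shrinkage and SURE in high dimension. \emph{Ann. Statist.} 50, 2022.
\bibitem[Han and Xu(2024)]{HX24} Q. Han and X. Xu. Gradient descent inference in empirical risk minimization. arXiv:2412.09498.
\bibitem[Li and Wei(2024)]{LW24} G. Li and Y. Wei. A non-asymptotic distributional theory of approximate message passing for sparse and robust regression. Preprint, 2024.
\bibitem[Patil et~al.(2024)]{PWT24} P. Patil, Y. Wu and R. J. Tibshirani. Failures and successes of cross-validation for early-stopped gradient descent. \emph{AISTATS}, 2024.
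\bibitem[Russo and Zou(2016)]{RZ16} D. Russo and J. Zou. Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}, 2016.
\bibitem[Tan and Bellec(2024)]{TB24} K. Tan and P. C. Bellec. Estimating generalization performance along the trajectory of proximal SGD in robust regression. \emph{NeurIPS}, 2024. arXiv:2410.02629.
\bibitem[Tan and Bellec(2026)]{TB26} K. Tan and P. C. Bellec. Generalization error estimation for primal--dual algorithms in non-smooth regression. arXiv:2608.13870.
\bibitem[Vershynin(2018)]{V18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[Xu and Raginsky(2017)]{XR17} A. Xu and M. Raginsky. Information-theoretic analysis of generalization capability of learning algorithms. \emph{NeurIPS}, 2017.
\end{thebibliography}

\newpage
\begin{center}{\Large\sc Supplementary Material}\end{center}
\appendix

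\noindent\textbf{Appendix roadmap.}
Appendix~\ref{app:res} bounds $\tR_t-\cR_t$ and reduces $\hR_t-\tR_t$ to $\hW-W$. Appendix~\ref{app:main} deduces the main results from two propositions on $\hW-W$. These are proved in Appendix~\ref{app:trace} for fixed horizons and in Appendix~\ref{app:CP} for growing horizons.

\section{Proof strategy and residual bounds}\label{app:res}

\subsection{Preliminary lemmas}

Let $z_i^\top$ be the $i$th row of $Z$, and let $\partial_{ij}=\partial/\partial z_{ij}$ at fixed $\ep$. Put
\begin{gather*}
\beta^t=\Sigma^{1/2}\hb^t,\quad \beta^*=\Sigma^{1/2}b^*,\quad h^t=\beta^t-\beta^*,\quad
H=[h^0,\dots,h^{T-1}],\quad F=[u^1,\dots,u^T],\\
\lambda=\|Z\|/\sqrt n,\qquad \Omega=\{Z:\lambda\le M\},\qquad \cG=I_T\otimes Z/\sqrt n .
\end{gather*}
With $\cB_\Sigma=(I_T\otimes\Sigma^{1/2})\cB(I_T\otimes\Sigma^{1/2})$, consider the system
\begin{equation}\label{eq:forced}
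\dot u=\cD(\xi-\cG\dot h),\qquad \dot h=\cB_\Sigma(\omega+\cG^\top\dot u).
\end{equation}
This is \eqref{eq:lin} with $\dot v^s=\xi_{s+1}-X\dot b^s/\sqrt n$, $\dot\eta^s=\Sigma^{1/2}\omega_s+X^\top\dot u^s/\sqrt n$ and $\dot h=(\Sigma^{1/2}\dot b^s)_{0\le s<T}$. Forward substitution gives a unique solution $(\dot u,\dot h)=\cT(\xi,\omega)$, where
\[
\cT=(I+\cJ\cH)^{-1}\cJ=\begin{pmatrix}*&\cU\\ \cV&\cQ\end{pmatrix},\qquad
\cJ=\begin{pmatrix}\cD&0\\0&\cB_\Sigma\end{pmatrix},\qquad
\cH=\begin{pmatrix}0&\cG\\-\cG^\top&0\end{pmatrix}.
\]
Eliminating $\dot u$ shows that $\cQ=(I_T\otimes\Sigma^{1/2})\cQ_0(I_T\otimes\Sigma^{1/2})$ and $\cV=\cQ\cG^\top\cD$. With $\cS=I-\cG\cV$, we therefore have
\begin{equation}\label{eq:WKA2}
W=n^{-1}\Tr\cQ,\qquad A=n^{-1}\Tr[\cG\cQ\cG^\top],\qquad K=n^{-1}\Tr\cS .
\end{equation}
For blocks of size $d\times d$ we use $\|\Tr\cA\|\le d\|\cA\|$ and $\|\Tr\cA\|_\F\le\sqrt d\|\cA\|_\F$.

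Let $\mathfrak J$ be the set of matrices $\cJ$ obtained by evaluating the Jacobians at arbitrary arguments. The matrices above are defined for every pair $(Z,\cJ)$ with $\cJ\in\mathfrak J$. For fixed $\cJ$ they are polynomials in $Z$, and
\begin{equation}\label{eq:resolvent}
\cT(Z)-\cT(Z')=-\cT(Z)\{\cH(Z)-\cH(Z')\}\cT(Z').
\end{equation}

\begin{lemma}\label{lem:der}
For every $\cJ\in\mathfrak J$ we have $\|\cT\|\le\{C(1+\lambda)\}^{2T}$. The same bound holds for $\|H\|_\F$, and $\|F\|_\F\le\zeta\sqrt T$. Along the trajectory, almost surely,
\begin{equation}\label{eq:der}
\partial_{ij}\beta^t=n^{-1/2}\sum_{s=1}^t\big(\cQ_{t+1,s}e_j\,u_i^s-\cV_{t+1,s}e_i\,h_j^{s-1}\big).
\end{equation}
Consequently $\|\beta^t\|^2+\sum_{i,j}\|\partial_{ij}\beta^t\|^2\le C\Theta^2$, where $\Theta=(1+\|\cT\|)(1+\|F\|_\F+\|H\|_\F)$.
\end{lemma}

\begin{proof}
In \eqref{eq:forced}, put $s_t=\|(\xi,\omega)\|+\|(\dot u^r,\dot b^r)_{r\le t}\|$. Each Jacobian has norm at most $\zeta$, so $\|\dot u^t\|\le C(1+\lambda)s_{t-1}$ and $\|\dot b^t\|\le C(1+\lambda)(s_{t-1}+\|\dot u^t\|)$. Hence $s_t\le C(1+\lambda)^2s_{t-1}$. The bound on $H$ follows by iterating
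$\|\hb^t\|\le\zeta+\zeta\|(\hb^r)_{r<t}\|+\zeta\sqrt\kappa\,\lambda\|F\|_\F$.

Since $v^s=(\ep-Zh^s)/\sqrt n$ and $\eta^s=\Sigma^{1/2}Z^\top u^s/\sqrt n$, the derivatives solve \eqref{eq:forced} with $\xi_s=-n^{-1/2}h_j^{s-1}e_i$ and $\omega_s=n^{-1/2}u_i^se_j$. This gives \eqref{eq:der}. The squared norms of these inputs sum over $(i,j)$ to $\|H\|_\F^2+(p/n)\|F\|_\F^2$, which gives the last claim.
\end{proof}

Call a function \emph{regular} if it is locally Lipschitz and if it and its gradient grow at most polynomially. By Lemma~\ref{lem:der}, $\beta^t$ is a regular function of $Z$.

\begin{lemma}\label{lem:stein}
Let $z$ be a row of $Z$, and let $f$ denote a regular function.
\begin{itemize}
\item[(a)] $\Var f(z)\le\zeta^2\E\|\nabla f(z)\|^2$. If $f$ is a $1$-Lipschitz function of $Z$ in Frobenius norm, then $\E\exp\{(f-\E f)^2/C\}\le2$.
\item[(b)] There are variables $\nu_j=\nu_j(z_j)$ with $|\nu_j|\le\zeta^2$, $\E\nu_j=1$ and $\E[z_jf]=\E[\nu_j\partial_jf]$. For Gaussian designs, $\nu_j=1$.
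\item[(c)] For $f:\R^p\to\R^p$, $\ \E\{\sum_j(z_jf_j-\nu_j\partial_jf_j)\}^2\le C\,\E(\|f\|^2+\|\nabla f\|_\F^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $z$ has a density, mollification reduces the claims to smooth $f$. Part (a) is the Gaussian Poincar\'e inequality and Gaussian concentration, applied to $f$ composed with the maps $\varphi_j$.

For (b), write $z_j=\varphi_j(G)$ and $G_s=sG+\sqrt{1-s^2}\,G'$, with $G'$ an independent copy of $G$. The identity $\operatorname{Cov}(f_1(G),f_2(G))=\int_0^1\E[f_1'(G_s)f_2'(G)]\,ds$ shows that one can take $\nu_j=\E[\varphi_j'(G)\int_0^1\varphi_j'(G_s)\,ds\mid z_j]$. The choice $f=z_j$ gives $\E\nu_j=1$.

For (c), put $\delta_j=z_jf_j-\nu_j\partial_jf_j$. If $j\ne k$, applying (b) in $z_j$ and then in $z_k$ gives $\E\delta_j\delta_k=\E[\nu_j\nu_k\,\partial_kf_j\,\partial_jf_k]$. Applying (b) to $z_jf_j^2$ gives $\E\delta_j^2=\E[\nu_jf_j^2+\nu_j^2(\partial_jf_j)^2]$. Sum over $j$ and $k$.
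\end{proof}

Write $\nu_{ij}=\nu_j(z_{ij})$ and $N=(\nu_{ij}-1)\in\R^{n\times p}$. An $n\times p$ matrix with independent centered entries of sub-Gaussian norm at most $c$ has norm at most $C_0c(\sqrt n+\sqrt p+s)$ with probability at least $1-2e^{-s^2}$, where $C_0$ is absolute \citep[Theorem~4.4.5]{V18}. Hence
\begin{equation}\label{eq:norm}
\P\big(\|Z\|>C(\sqrt n+s)\big)\vee\P\big(\|N\|>C(\sqrt n+s)\big)\le2e^{-s^2},\qquad s\ge0 .
\end{equation}
In particular $(\E\lambda^q)^{1/q}\le C(1+\sqrt{q/n})$ for $q\ge1$. Lemma~\ref{lem:stein}(a) also gives $\E(z^\top a)^4\le C\|a\|^4$ for fixed $a$.

\subsection{Error decomposition}

Let $\E_i$ denote integration over $z_i$ alone. Define
\[
\bar\beta_i^t=\E_i\beta^t,\qquad a_i^t=z_i^\top\bar\beta_i^t,\qquad \ell_i=\ell(y_i,a_i^t),\qquad
r(e,\beta)=\E_z\,\ell(z^\top\beta^*+e,z^\top\beta).
\]
Then $\E_i\ell_i=r(\ep_i,\bar\beta_i^t)$, and $\hR_t-\cR_t=R_1+\dots+R_5$, where
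\begin{gather*}
R_1=\tR_t-\frac1n\sum_i\ell_i,\qquad R_2=\frac1n\sum_i(\ell_i-\E_i\ell_i),\qquad
R_3=\frac1n\sum_i\{r(\ep_i,\bar\beta_i^t)-r(\ep_i,\beta^t)\},\\
R_4=\frac1n\sum_ir(\ep_i,\beta^t)-\cR_t,\qquad R_5=\hR_t-\tR_t .
\end{gather*}
Let $\vartheta\ge1$ be any constant with $\E[\Theta^4\mid\ep]\le\vartheta^4$ almost surely. By Lemma~\ref{lem:der}, one can always take $\vartheta=C_T$. The Poincar\'e inequality in each row gives
\begin{equation}\label{eq:loo}
\sum_i\E\|\beta^t-\bar\beta_i^t\|^2\le C\vartheta^2 .
\end{equation}

\subsection{Control of $R_1$}

\begin{lemma}\label{lem:R1}
In case (i), and in case (ii) with a Gaussian design, $\E|R_1|\le C\vartheta^2/\sqrt n$. In case (ii) under \eqref{eq:dom}, $\E|R_1|\le C_T/\sqrt n$.
\end{lemma}

\begin{proof}
Define
\[
d_i^t=\Big\{z_i^\top(\beta^t-\bar\beta_i^t)-\sum_j\nu_{ij}\partial_{ij}\beta_j^t\Big\}
-n^{-1/2}\sum_{s,j}\nu_{ij}(\cV_{t+1,s})_{ji}h_j^{s-1}.
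\]
By Lemma~\ref{lem:stein}(c), Lemma~\ref{lem:der} and \eqref{eq:loo}, the second moments of the terms in braces sum to at most $C\vartheta^2$. A block row of $\cV$ or $\cQ$ has Frobenius norm at most $\sqrt p\|\cT\|$. By Cauchy--Schwarz, the squares of the remaining terms therefore sum to at most $C\|\cT\|^2\|H\|_\F^2$. Thus $\E\|d^t\|^2\le C\vartheta^2$.

By \eqref{eq:der},
\begin{equation}\label{eq:fit}
z_i^\top\beta^t=a_i^t+d_i^t+n^{-1/2}\sum_{s\le t}u_i^s\sum_j\nu_{ij}(\cQ_{t+1,s})_{jj}.
\end{equation}
Let $q_s\in\R^p$ be the diagonal of $\cQ_{t+1,s}$. The corrected prediction in $\tR_t$ is then $a_i^t+d_i^t+k_i$, where $k_i=n^{-1/2}\sum_su_i^s(Nq_s)_i$. We have $|k_i|\le m_ic_i$, with
\[
m_i=\sqrt n\|F^\top e_i\|,\qquad c_i=\frac1n\Big\{\sum_s(Nq_s)_i^2\Big\}^{1/2},\qquad
\|c\|\le\sqrt{\gamma/n}\,\|N\|\|\cT\| .
\]
In case (i), $|R_1|\le n^{-1/2}(\|d^t\|+\|F\|_\F\|c\|)$, whose expectation is at most $C\vartheta/\sqrt n$. In case (ii),
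\[
|R_1|\le\frac2n\sum_i\Big\{(d_i^t)^2+k_i^2+|y_i-a_i^t|\,(|d_i^t|+|k_i|)\Big\}.
\]
Since $\E(y_i-a_i^t)^2\le C\vartheta^2$, the terms without $k_i$ contribute at most $C\vartheta^2/\sqrt n$. For Gaussian designs $k_i=0$, so this case is complete.

Now assume \eqref{eq:dom}. Put $\rho_i=1+|y_i|+\sum_{s<T}|a_i^s|$ and $\bar d_i=\sum_{s<T}|d_i^s|$, so that $\E\rho_i^4\le C_T$ and $\E\|\bar d\|^2\le C_T$. The event $\Omega'=\Omega\cap\{\|N\|\le C\sqrt n\}$ has probability at least $1-4e^{-n/2}$. On it, $\|c\|\le C_T$, and \eqref{eq:fit} gives
\[
\sqrt n|v_i^s|\le\rho_i+\bar d_i+C_T\sqrt n\sum_{r\le s}|u_i^r| .
\]
Together with \eqref{eq:dom}, induction on $s$ yields $m_i\le C_T(\rho_i+\bar d_i)$. Hence, on $\Omega'$,
\[
\sum_i(k_i^2+\rho_i|k_i|)\le C_T\sum_ic_i(\rho_i+\bar d_i)^2
\le C_T\Big\{\Big(\sum_i\rho_i^4\Big)^{1/2}+\|\bar d\|^2\Big\}.
\]
The right side has expectation at most $C_T\sqrt n$. Off $\Omega'$, use $|k_i|\le C\sqrt n\,\Theta$ and Cauchy--Schwarz to get an exponentially small contribution.
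\end{proof}

\subsection{Control of $R_2$, $R_3$ and $R_4$}

\begin{lemma}\label{lem:R234}
In both cases of Assumption~\ref{as:loss}, $\E(|R_2|+|R_3|+|R_4|)\le C\vartheta^2/\sqrt n$.
\end{lemma}

\begin{proof}
\emph{The term $R_2$.} Put $U_i=(I-\E_i)\ell_i$. The $\E_i$ are commuting orthogonal projections in $L^2$, so $\E U_iU_l=\E[(I-\E_l)U_i\cdot(I-\E_i)U_l]$ for $i\ne l$. Moreover, $\E\{(I-\E_l)U_i\}^2\le\E\{(I-\E_l)\ell_i\}^2$. The Poincar\'e inequality in row $l$ gives
\[
n^2\E R_2^2\le\sum_i\E\ell_i^2+C\sum_i\sum_{l\ne i}\sum_j\E(\partial_{lj}\ell_i)^2 .
\]
Let $\pi_i=1$ in case (i), and $\pi_i=1+\ep_i^2+\|\bar\beta_i^t\|^2$ in case (ii). Since $y_i$ does not depend on row $l$, we have $\E_i\ell_i^2\le C\pi_i\|\bar\beta_i^t\|^2$ and $\E_i(\partial_{lj}\ell_i)^2\le C\pi_i\|\E_i\partial_{lj}\beta^t\|^2$. By Jensen's inequality and Lemma~\ref{lem:der}, each $i$ contributes at most $C\E[\pi_i\Theta^2]\le C\vartheta^4$.

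\emph{The term $R_3$.} In case (i), $r(e,\cdot)$ is $1$-Lipschitz. In case (ii), $r(e,\beta)=\|\beta\|^2-2\beta^\top\beta^*$. In both cases, the $i$th summand is at most $C(1+\|\beta^t\|+\|\bar\beta_i^t\|)\|\beta^t-\bar\beta_i^t\|$ in absolute value. Apply Cauchy--Schwarz and \eqref{eq:loo}.

\emph{The term $R_4$.} In case (ii), $r$ does not depend on $e$, so $R_4=0$. In case (i), write $\ell(y,a)=\int_0^a\ell'(y,x)\,dx$ with $\ell'$ Borel and $|\ell'|\le1$. Define
\[
\Xi(s,x)=\frac1n\sum_i\ell'(s+\ep_i,x)-\E\,\ell'(s+\ep_1,x),\qquad
V(s)=\int_\R\frac{\Xi(s,x)^2}{1+x^2}\,dx .
\]
Then $\E V(s)\le\pi/n$ for every $s$. For an independent row $z$, we have $R_4=\E_z\int_0^{z^\top\beta^t}\Xi(z^\top\beta^*,x)\,dx$. Two applications of Cauchy--Schwarz give
\[
\E|R_4|\le\{\E V(z^\top\beta^*)\}^{1/2}\{\E(|z^\top\beta^t|+|z^\top\beta^t|^3)\}^{1/2}\le C\vartheta^{3/2}/\sqrt n .\qedhere
\]
\end{proof}

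\subsection{Control of $R_5$}

Put $\Delta=\zeta\sqrt T\|\hW-W\|$. The two vectors of corrected predictions in \eqref{eq:est} differ by $\sqrt nF(\hW-W)^\top e_{t+1}$, which has norm at most $\sqrt n\Delta$. Therefore
\begin{equation}\label{eq:R5}
\max_{t<T}|\hR_t-\tR_t|\le
\begin{cases}
\Delta&\text{in case (i)},\\
\Delta^2+2\Delta\big(\|\ep\|/\sqrt n+\lambda\|H\|_\F+\zeta\sqrt T\|W\|\big)&\text{in case (ii)}.
\end{cases}
\end{equation}

\section{Proofs of the main theorems}\label{app:main}

Write $\delta_n=\sqrt{\log n/n}$. The next two propositions are proved in Appendices~\ref{app:trace} and~\ref{app:CP}. Both hold conditionally on $\ep$, with constants that do not depend on $\ep$.

\begin{proposition}\label{prop:W}
Under Assumptions~\ref{as:X} and \ref{as:alg}, $\E\|\hW-W\|^2\le C_T\delta_n^2$. The bound improves to $C_T/n$ if the Jacobians have linear entropy, and to $C_T/n^2$ if the design is Gaussian.
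\end{proposition}

\begin{proposition}\label{prop:WCP}
Let Assumptions~\ref{as:X}, \ref{as:alg} and \ref{as:CP} hold, with $T\le n$, and allow $C$ to depend on $(\sigma,\tau)$. On $\Omega$ we have $\|\cT\|\le CT$ and $\|H\|_\F\le CT^{3/2}$. There is an event $\Omega_1\subset\Omega$ with
\[
\P(\Omega_1^c)\le CT^7\delta_n,\qquad \E[\I_{\Omega_1}\|\hW-W\|]\le CT^6\delta_n .
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:gauss} and \ref{thm:nongauss}]
Lemmas~\ref{lem:R1} and \ref{lem:R234}, with $\vartheta=C_T$, give $\E|\tR_t-\cR_t|\le C_T/\sqrt n$. In case (ii), the factor in parentheses in \eqref{eq:R5} has second moment at most $C_T$. So in both cases $\E|\hR_t-\tR_t|\le C_T\{(\E\Delta^2)^{1/2}+\E\Delta^2\}$. Apply Proposition~\ref{prop:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We may assume $T^8\delta_n\le1$, so that $T\le(2n)^{1/16}\le n$. By Proposition~\ref{prop:WCP}, $\Theta\le CT^{5/2}$ on $\Omega$. By Lemma~\ref{lem:der}, \eqref{eq:M}, the moment bound on $\lambda$ and Cauchy--Schwarz,
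\[
\E[\I_{\Omega^c}\Theta^4\mid\ep]\le C^Te^{-n/4}\le C .
\]
Hence we can take $\vartheta=CT^{5/2}$, and Lemmas~\ref{lem:R1} and \ref{lem:R234} give $\sum_{t<T}\E|\tR_t-\cR_t|\le CT^6/\sqrt n$. By \eqref{eq:R5}, the inequality $1\wedge\Delta^2\le\Delta$ and Proposition~\ref{prop:WCP},
\[
\E\Big[1\wedge\max_t|\hR_t-\tR_t|\Big]\le CT^7\delta_n+C\,T^{3/2}\cdot T^{1/2}\cdot T^6\delta_n .
\]
In case (ii) we have first conditioned on $\ep$ and then used $\E\|\ep\|\le\sqrt{\zeta n}$. Adding the two bounds proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stop}]
The definition of $\hat t$ gives $\mathrm{Reg}\le2\max_t|\hR_t-\cR_t|$. Apply the three theorems.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Take $\phi^t\equiv0$, $\psi^t\equiv e_1$ and squared loss, so that $\cR_1=1-2b_1^*$. The risks for $b^*=0$ and $b^*=e_1/\sqrt n$ differ by $2/\sqrt n$. The two laws of the data have relative entropy $1/2$, hence total variation distance at most $1/2$ by Pinsker's inequality. The two expected errors of any estimator therefore sum to at least $1/\sqrt n$.

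(b) Take $\phi^t\equiv n^{-1/2}\mathbf1$, $\hb^t=\eta^t$ and $\ell(y,a)=a$. Then $W_{2,1}=1$, $\hW_{2,1}=\|X\|_\F^2/n^2$ and $\hR_1-\tR_1=1-\|X\|_\F^2/n^2$. Since $\|X\|_\F^2\sim\chi^2_{n^2}$, the variable $n(\hR_1-\tR_1)$ has second moment $2$ and converges in law to $N(0,2)$.
\end{proof}

\section{The trace identity for the triangular matrices}\label{app:trace}

Throughout this appendix $\ep$ is fixed. For $\cJ\in\mathfrak J$, define
\[
\cE(Z,\cJ)=\cG\cQ\cG^\top-\cS(W\otimes I_n),\qquad\text{so that}\qquad A-KW=n^{-1}\Tr\cE .
\]
Let $\Lambda=1+\sup\{\|\cT(Z,\cJ)\|:Z\in\Omega,\ \cJ\in\mathfrak J\}$. For $\cC\in\R^{Tn\times Tn}$ with $\|\cC\|_\F\le\sqrt n$, put
\[
\Upsilon(Z;\cJ,\cC)=\tr[\cC\,\cE(\operatorname{proj}_\Omega Z,\cJ)],
\]
where $\operatorname{proj}_\Omega$ is the Frobenius projection onto the closed convex set $\Omega$.

\subsection{Deterministic Jacobians}

\begin{lemma}\label{lem:frozen}
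There is a constant $C$ such that the following holds with $\varsigma=C\sqrt T\Lambda^3$. For deterministic $\cJ$ and $\cC$, the function $\Upsilon$ is $\varsigma$-Lipschitz in $Z$, satisfies $|\Upsilon|\le\varsigma n$, and
\[
\log\E\exp(\Upsilon^2/\varsigma^2)\le1+(\E\|N\|)^2 .
\]
The right side is at most $Cn$, and equals $1$ for Gaussian designs.
\end{lemma}

\begin{proof}
\emph{Lipschitz bound.} On $\Omega$ we have $\|\cS\|+\|W\|\le C\Lambda$. Hence $|\Upsilon|\le\|\cC\|_\F\|\cE\|_\F\le C\sqrt T\Lambda^2n$. For $Z,Z'\in\Omega$, \eqref{eq:resolvent} gives $\|\cT-\cT'\|_\F\le\Lambda^2\sqrt{2T/n}\,\|Z-Z'\|_\F$. Also $\|(W-W')\otimes I_n\|_\F\le\sqrt\gamma\|\cQ-\cQ'\|_\F$. Thus $\|\cE-\cE'\|_\F\le C\Lambda^3\sqrt{T/n}\,\|Z-Z'\|_\F$. Since $\operatorname{proj}_\Omega$ is $1$-Lipschitz, $\Upsilon$ is $C\sqrt T\Lambda^3$-Lipschitz.

\emph{Expectation.} For a block matrix $\cA$, let $\cA_{[ij]}$ be the $T\times T$ matrix formed by the $(i,j)$ entries of its blocks. Put $Y_{ij}=n^{-1/2}\tr(\cC\cG\cQ)_{[ij]}$. Then $\tr[\cC\cG\cQ\cG^\top]=\sum_{i,j}z_{ij}Y_{ij}$, and $\|Y\|_\F\le C\sqrt T\Lambda$ on $\Omega$. By \eqref{eq:resolvent},
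\[
d\cQ=-\cV\,d\cG\,\cQ+\cQ\,d\cG^\top\cU,\qquad\text{so}\qquad
d(\cG\cQ)=\cS\,d\cG\,\cQ+\cG\cQ\,d\cG^\top\cU .
\]
Taking $d\cG=n^{-1/2}I_T\otimes e_ie_j^\top$ gives
\[
\partial_{ij}Y_{ij}=n^{-1}\tr\big\{(\cC\cS)_{[ii]}\cQ_{[jj]}+(\cC\cG\cQ)_{[ij]}\cU_{[ij]}\big\}.
\]
The first term sums over $(i,j)$ to $\tr[\cC\cS(W\otimes I_n)]$. Therefore, on $\Omega$,
\[
\Upsilon=\sum_{i,j}(z_{ij}Y_{ij}-\nu_{ij}\partial_{ij}Y_{ij})+\mathrm{Rem},
\]
where
\[
\mathrm{Rem}=\frac1n\sum_{i,j}N_{ij}\tr\{(\cC\cS)_{[ii]}\cQ_{[jj]}\}
+\frac1n\sum_{i,j}\nu_{ij}\tr\{(\cC\cG\cQ)_{[ij]}\cU_{[ij]}\}.
\]
The first sum equals $\sum_{t,s}\operatorname{diag}((\cC\cS)_{t,s})^\top N\operatorname{diag}(\cQ_{s,t})$. By Cauchy--Schwarz,
\[
|\mathrm{Rem}|\le\frac{\|N\|\|\cC\cS\|_\F\|\cQ\|_\F+\zeta^2\|\cC\cG\cQ\|_\F\|\cU\|_\F}{n}
\le C\sqrt T\Lambda^2(1+\|N\|).
\]
The cutoff $\chi=\min\{1,(M-\lambda)_+\}$ vanishes off $\Omega$ and satisfies $\|\nabla\chi\|_\F\le n^{-1/2}$. Lemma~\ref{lem:stein}(b), applied to $\chi Y_{ij}$, gives
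\[
\E[\chi\Upsilon]=\E\sum_{i,j}\nu_{ij}Y_{ij}\partial_{ij}\chi+\E[\chi\,\mathrm{Rem}].
\]
By \eqref{eq:M}, $\E|(1-\chi)\Upsilon|\le C\sqrt T\Lambda^2ne^{-n/2}$. Altogether, $|\E\Upsilon|\le C\sqrt T\Lambda^2(1+\E\|N\|)$.

Finally, use $\Upsilon^2\le2(\Upsilon-\E\Upsilon)^2+2(\E\Upsilon)^2$ and Lemma~\ref{lem:stein}(a), and take the constant in $\varsigma$ large enough.
\end{proof}

\subsection{Dependence of the Jacobians on the design}

Write $\cJ(Z)$ for the matrix $\cJ$ along the trajectory generated by $Z$. When \eqref{eq:iter} is run on a matrix $Z'$ with response $Z'\beta^*+\ep$, it uses $Z'$ only through the products
\[
Z'h^0,\quad Z'^\top u^1,\quad Z'h^1,\quad\dots,\quad Z'^\top u^T .
\]
These consist of $k_*=T(n+p)$ Frobenius inner products of $Z'$ with matrices $e_i(h^{t-1})^\top$ or $u^te_j^\top$. Each of these matrices is determined by the earlier inner products.

Apply Gram--Schmidt to the matrices in order. This gives orthogonal matrices $O_1,\dots,O_{k_*}$, each of Frobenius norm one or zero. Let $\Pi$ be the orthogonal projection onto their span. Every matrix in this span has the form $B_1H^\top+FB_2^\top$, and hence has rank at most $2T$.

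Now let $Z'=Z_0+\alpha\Gamma$, where $Z_0$ is deterministic, $\alpha>0$ and $\Gamma$ is a standard Gaussian matrix. Put $o_k=\langle O_k,Z'\rangle$ if $O_k\ne0$. Otherwise let $o_k$ be a fresh $N(0,\alpha^2)$ variable. Then $O_k$ is a Borel function of $o_{<k}$, and $\cJ(Z')$ is a Borel function of $o=(o_k)_{k\le k_*}$. These functions do not depend on $Z_0$.

\begin{lemma}[Gaussian conditioning]\label{lem:cond}
Given $o_{<k}$, the variable $o_k$ has law $N(\langle O_k,Z_0\rangle,\alpha^2)$. Given $o$, the matrix $(I-\Pi)\Gamma$ has law $N(0,I-\Pi)$.
\end{lemma}

\begin{proof}
Let $\Pi_k$ project onto the span of $O_1,\dots,O_k$. Suppose that $(I-\Pi_{k-1})\Gamma\sim N(0,I-\Pi_{k-1})$ given $o_{<k}$, which is true for $k=1$. If $O_k\ne0$, it is a known unit vector in the range of $I-\Pi_{k-1}$. Then $\langle O_k,\Gamma\rangle$ is conditionally $N(0,1)$ and independent of $(I-\Pi_k)\Gamma$. If $O_k=0$, then $o_k$ is independent of $\Gamma$ and of the past. In both cases the induction continues.
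\end{proof}

\begin{lemma}\label{lem:info}
Let $\cC_1(\cJ),\dots,\cC_m(\cJ)$ be Borel functions of $\cJ$ with Frobenius norm at most $\sqrt n$. Put $\Phi(Z,\cJ)=\max_{l\le m}\Upsilon(Z;\cJ,\cC_l(\cJ))^2/\varsigma^2$. Then
\[
\E\,\Phi(Z,\cJ(Z))\le C(Tn\log n+\log m).
\]
\end{lemma}

\begin{proof}
Let $Z'=Z+\alpha\Gamma$, with $\alpha=n^{-4}$ and $\Gamma$ independent of $Z$. A density $f$ of total variation at most $\zeta$ satisfies $\int|f(x-s)-f(x)|\,dx\le\zeta|s|$. Summing over the entries, the laws of $Z$ and $Z'$ are within total variation distance $np\zeta\alpha$. By Lemma~\ref{lem:frozen}, $0\le\Phi\le n^2$, and $\sqrt\Phi$ is $1$-Lipschitz in its first argument. Hence
\begin{equation}\label{eq:tv}
\E\,\Phi(Z,\cJ(Z))\le\E\,\Phi(Z',\cJ(Z'))+C\le2\,\E\,\Phi(Z,\cJ(Z'))+C .
\end{equation}

Let $\mu$ be the joint law of $(Z,o)$, where $o$ is generated by $Z'$. Let $\mu_0$ be the product of the law of $Z$ and $N(0,np\,I_{k_*})$. Apply Lemma~\ref{lem:cond} conditionally on $Z$. The chain rule for relative entropy gives
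\[
\mathrm{KL}(\mu\,\|\,\mu_0)=\sum_{k=1}^{k_*}\E\Big[\log\frac{\sqrt{np}}{\alpha}+\frac{\alpha^2+\langle O_k,Z\rangle^2}{2np}-\frac12\Big]\le CTn\log n ,
\]
because $\sum_k\langle O_k,Z\rangle^2\le\|Z\|_\F^2$. Under $\mu_0$, the matrix $\cJ$ computed from $o$ is independent of $Z$. Lemma~\ref{lem:frozen} therefore gives $\E_{\mu_0}e^\Phi\le me^{Cn}$. Combine \eqref{eq:tv} with the Donsker--Varadhan inequality $\E_\mu\Phi\le\mathrm{KL}(\mu\,\|\,\mu_0)+\log\E_{\mu_0}e^\Phi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:W}}

We have $\hW-W=K^{-1}(A-KW)$ and $K^{-1}=\sum_{k<T}(I-K)^k$. By Lemma~\ref{lem:der}, $\|K^{-1}\|$ and $\|\hW-W\|$ are bounded by polynomials in $\lambda$ whose degrees and coefficients are at most $C_T$. Events of probability $O(e^{-n/2})$ can therefore be discarded, and it suffices to bound $A-KW$ on $\Omega$. There, its $(t,s)$ entry is
\[
n^{-1}\Upsilon\big(Z;\cJ(Z),e_se_t^\top\otimes I_n\big).
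\]
Note also that $\varsigma\le C_T$.

\emph{General case.} Apply Lemma~\ref{lem:info} to these $T^2$ matrices.

\emph{Gaussian designs.} Use Lemma~\ref{lem:cond} with $Z_0=0$, $\alpha=1$ and $\Gamma=Z$. With an independent standard Gaussian matrix $\Gamma'$, put
\[
\widetilde Z=(I-\Pi)Z+\Pi\Gamma' .
\]
Given $o$, this matrix is standard Gaussian. It is therefore independent of $\cJ(Z)$, and $Z-\widetilde Z$ has rank at most $2T$. Let tildes denote quantities evaluated at $(\widetilde Z,\cJ(Z))$. Lemma~\ref{lem:frozen}, applied conditionally on $o$, gives
\[
\E\big[\I\{\widetilde Z\in\Omega\}\,\|\widetilde A-\widetilde K\widetilde W\|_\F^2\big]\le C_T/n^2 .
\]
The matrix $\cG-\widetilde\cG$ has rank at most $2T^2$, so by \eqref{eq:resolvent} $\cT-\widetilde\cT$ has rank at most $4T^2$. Each of $\cQ$, $\cS$ and $\cG\cQ\cG^\top$ thus differs from its tilde version by a matrix of rank at most $8T^2$. When $Z,\widetilde Z\in\Omega$, these differences have norm at most $C_T$, so all their block traces are at most $C_T$ in absolute value. By \eqref{eq:WKA2},
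\[
\|W-\widetilde W\|+\|K-\widetilde K\|+\|A-\widetilde A\|\le C_T/n
\]
on this event. Since $W$, $K$ and their tilde versions are bounded there, the bound $C_T/n^2$ follows.

\emph{Linear entropy.} Choose one Jacobian value in each covering ball that contains one. This gives a deterministic set $\mathfrak J'\subset\mathfrak J$ with at most $e^{2T\zeta n}$ elements. For every $\cJ\in\mathfrak J$ there is $\cJ'\in\mathfrak J'$ whose Jacobians are within Frobenius distance $2\zeta$ of those of $\cJ$.

The blocks of $\cT$ are polynomials in the Jacobian blocks, $\Sigma^{1/2}$, $Z/\sqrt n$ and $Z^\top/\sqrt n$. All these factors have bounded operator norm on $\Omega$. Telescoping gives $\|\cE(Z,\cJ)-\cE(Z,\cJ')\|_\F\le C_T$, and so
\[
|\Upsilon(Z;\cJ,\cC)-\Upsilon(Z;\cJ',\cC)|\le C_T\sqrt n .
\]
By Jensen's inequality and Lemma~\ref{lem:frozen},
\[
\E\max_{\cJ'\in\mathfrak J'}\Upsilon(Z;\cJ',\cC)^2\le\varsigma^2(\log|\mathfrak J'|+Cn)\le C_Tn .
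\]
This gives the bound $C_T/n$. \qed

\section{Norm bounds for the Chambolle--Pock recursion}\label{app:CP}

Assumption~\ref{as:CP} is in force, and $C$ may depend on $(\sigma,\tau)$. The Neumann series for $K^{-1}$ gives no polynomial bound in $T$. We instead compare $K$ with a matrix whose inverse is controlled by an energy inequality.

For sequences $a=(a_1,\dots,a_T)$ and $c$ in a Euclidean space, put $a_0=0$ and, for $k\le T$,
\[
\langle a,c\rangle_k=\sum_{t\le k}\langle a_t,c_t\rangle,\qquad
|a|_k^2=\|a_k\|^2+\sum_{t\le k}\|a_t-a_{t-1}\|^2=2\sum_{t\le k}\langle a_t,a_t-a_{t-1}\rangle .
\]
Matrices of size $T\times T$ act on the time index. Define $P$ by $(Pa)_1=a_1$ and $(Pa)_t=2a_t-a_{t-1}$ for $t\ge2$. Then $\|P\|\le3$.

\subsection{Energy inequalities}

The next lemma is a linearized form of the estimate of \citet{CP11}.

\begin{lemma}\label{lem:energy}
For $\cJ\in\mathfrak J$, $v\in\R^{Tn}$ and $u=\cD v$,
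\begin{equation}\label{eq:dual}
|u|_k^2\le-2\sigma\langle u,Pv\rangle_k,\qquad k\le T .
\end{equation}
Moreover, $\Lambda\le CT$. There is a constant $C_1$ such that, for $Z\in\Omega$, the matrix $W$ belongs to the set $\cW$ of strictly lower triangular $w\in\R^{T\times T}$ satisfying
\begin{equation}\label{eq:passive}
\|w\|\le C_1T,\qquad \langle a,Pwa\rangle_k\le\frac{|a|_k^2}{4\sigma}\quad\text{for all }a\in\R^T,\ k\le T .
\end{equation}
\end{lemma}

\begin{proof}
We have $u_t=J_t(u_{t-1}-\sigma(Pv)_t)$, with $J_t$ firmly nonexpansive. Hence $\langle u_t,u_t-u_{t-1}\rangle\le-\sigma\langle u_t,(Pv)_t\rangle$, and summing gives \eqref{eq:dual}.

Likewise, let $b^t=J_t'(b^{t-1}-\tau\eta_t)$ with $b^0=0$, so that $b=\cB\eta=(b^0,\dots,b^{T-1})$. Put $g_t=b^t-b^{t-1}$ and $g_0=0$. Firm nonexpansiveness gives
\[
\|b^k\|^2+\sum_{t\le k}\|g_t\|^2\le-2\tau\sum_{t\le k}\langle\eta_t,b^t\rangle .
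\]
Now $b^t=(Pb)_t+g_t-g_{t-1}$, and summation by parts gives
\[
2\tau\Big|\sum_{t\le k}\langle\eta_t,g_t-g_{t-1}\rangle\Big|
=2\tau\Big|\langle\eta_k,g_k\rangle-\sum_{t<k}\langle\eta_{t+1}-\eta_t,g_t\rangle\Big|
\le\tau^2|\eta|_k^2+\sum_{t\le k}\|g_t\|^2 .
\]
Therefore
\begin{equation}\label{eq:primal}
\|b^k\|^2\le\tau^2|\eta|_k^2-2\tau\langle\eta,Pb\rangle_k .
\end{equation}

In \eqref{eq:forced} we have $v=\xi-\cX b$ and $\eta=\omega'+\cX^\top u$, where $\omega'_t=\Sigma^{1/2}\omega_t$. On $\Omega$, $|\eta|_k^2\le2|\omega'|_k^2+2\kappa M^2|u|_k^2$. Divide \eqref{eq:dual} by $2\sigma$ and \eqref{eq:primal} by $2\tau$, and add. The terms $\langle u,\cX Pb\rangle_k$ cancel. Since $\tau\kappa M^2\le1/(4\sigma)$, we obtain
\begin{equation}\label{eq:energy}
\frac{|u|_k^2}{4\sigma}+\frac{\|b^k\|^2}{2\tau}\le\tau|\omega'|_k^2-\langle u,P\xi\rangle_k-\langle\omega',Pb\rangle_k .
\end{equation}
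Put $m=\max_k(\|u_k\|+\|b^k\|)$. Then \eqref{eq:energy} gives $m^2\le C\|\omega\|^2+Cm\sqrt T\|(\xi,\omega)\|$. So $m\le C\sqrt T\|(\xi,\omega)\|$ and $\|\cT\|\le CT$. In particular, $\|W\|\le\gamma\|\cT\|\le C_1T$.

Finally, take $\xi=0$ and $\omega=a\otimes e_j$. Then \eqref{eq:energy} gives $\langle\omega,P\cQ\omega\rangle_k\le\tau\Sigma_{jj}|a|_k^2$. Sum over $j$, divide by $n$, and use $\tau\tr\Sigma/n\le\tau\kappa M^2\le1/(4\sigma)$.
\end{proof}

\subsection{Properties of $K$}

For $w\in\cW$, define $\cS_w=\{I+(w\otimes I_n)\cD\}^{-1}$ and $K_w=n^{-1}\Tr\cS_w$. The inverse exists because $w$ is strictly lower triangular.

\begin{lemma}\label{lem:Kw}
For $w\in\cW$ and $\cJ\in\mathfrak J$, we have $\|\cD\cS_w\|\le12\sigma T$ and $\|K_w^{-1}\|\le C_2T^2$, where $C_2=1+6\sigma C_1$.
\end{lemma}

\begin{proof}
By summing over coordinates, \eqref{eq:passive} extends to vector and matrix sequences. Let $v=\cS_w\xi$ and $u=\cD v$, so that $v=\xi-wu$. By \eqref{eq:dual} and \eqref{eq:passive}, $|u|_k^2\le-4\sigma\langle u,P\xi\rangle_k$. Hence $\max_k\|u_k\|\le12\sigma\sqrt T\|\xi\|$, which gives the first bound.

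For the second, fix $a\in\R^T$. Regard $V=\cS_w(a\otimes I_n)$ and $U=\cD V$ as sequences of $n\times n$ matrices, with inner product $n^{-1}\tr(B_1^\top B_2)$. Decompose them orthogonally as
\[
V_t=\bar v_tI_n+V_t^\circ,\qquad U_t=\bar u_tI_n+U_t^\circ,\qquad \tr V_t^\circ=\tr U_t^\circ=0 .
\]
Then $\bar v=K_wa$. The equation $V=a\otimes I_n-wU$ splits into $\bar v=a-w\bar u$ and $V^\circ=-wU^\circ$. Summing \eqref{eq:dual} over columns and using \eqref{eq:passive},
\[
|\bar u|_k^2+|U^\circ|_k^2\le-2\sigma\langle\bar u,P\bar v\rangle_k+2\sigma\langle U^\circ,PwU^\circ\rangle_k
\le-2\sigma\langle\bar u,P\bar v\rangle_k+\tfrac12|U^\circ|_k^2 .
\]
Thus $\bar u_k^2\le2\sigma|\langle\bar u,P\bar v\rangle_k|$ for every $k$, and so $\|\bar u\|\le6\sigma T\|\bar v\|$. Finally,
$\|a\|\le\|\bar v\|+\|w\|\|\bar u\|\le C_2T^2\|K_wa\|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:WCP}}

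The bound on $\cT$ is part of Lemma~\ref{lem:energy}, and it gives $\varsigma\le CT^{7/2}$. Since $\psi$ is nonexpansive, on $\Omega$ we have $\|\hb^t\|\le\zeta+\|\hb^{t-1}\|+\tau\sqrt\kappa M\zeta$. Hence $\|H\|_\F\le CT^{3/2}$.

Let $\cW'\subset\cW$ be a $1/n$-net in operator norm with at most $(1+2C_1Tn)^{T^2}$ points. Let $\mathcal N$ be a $1/4$-net of the unit sphere of $\R^T$ with at most $9^T$ points. Apply Lemma~\ref{lem:info} to the matrices
\[
ac^\top\otimes I_n\qquad\text{and}\qquad(12\sigma T)^{-1}\cD\cS_w(ac^\top\otimes I_n),\qquad a,c\in\mathcal N,\ w\in\cW' .
\]
By Lemma~\ref{lem:Kw}, they have Frobenius norm at most $\sqrt n$. Their number $m$ satisfies $\log m\le CTn\log n$, because $T\le n$. We have $\tr[\cA(ac^\top\otimes I_n)]=c^\top(\Tr\cA)a$, and the maximum of $|c^\top Ba|$ over $a,c\in\mathcal N$ is at least $\|B\|/2$. Therefore
\begin{equation}\label{eq:two}
\E[\I_\Omega\|A-KW\|]\le CT^4\delta_n,\qquad
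\E\Big[\I_\Omega\max_{w\in\cW'}\|n^{-1}\Tr(\cE\cD\cS_w)\|\Big]\le CT^5\delta_n .
\end{equation}

On $\Omega$ we have $W\in\cW$. Let $w$ be the first point of $\cW'$, in a fixed order, with $\|w-W\|\le1/n$. The definitions of $\cS$ and $\cE$ give
\[
\cS\{I+(w\otimes I_n)\cD\}=I-\cE\cD+\cS\{(w-W)\otimes I_n\}\cD .
\]
Multiply on the right by $\cS_w$ and apply $n^{-1}\Tr$. Since $\|\cS\|\le CT$ and $\|\cD\cS_w\|\le CT$, this yields
\[
\|K-K_w\|\le\|n^{-1}\Tr(\cE\cD\cS_w)\|+CT^2/n .
\]
Define $\Omega_1=\Omega\cap\{\|K-K_w\|\le1/(2C_2T^2)\}$. By \eqref{eq:M}, \eqref{eq:two} and Markov's inequality, $\P(\Omega_1^c)\le CT^7\delta_n$. On $\Omega_1$, Lemma~\ref{lem:Kw} gives $\|K^{-1}\|\le2C_2T^2$. The first bound in \eqref{eq:two} then gives $\E[\I_{\Omega_1}\|\hW-W\|]\le CT^6\delta_n$. \qed

\end{document}
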